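\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{algo}{Algorithm}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\prob}{\operatorname{\mathbb{P}}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.} ---}

\title{Oracle inequalities for Monte Carlo integration\\ require learning the integrand}
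\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Control variate methods reduce the Monte Carlo error by fitting the integrand. We prove a converse for independent sampling from any fixed atomless distribution. Suppose that some rule, possibly biased and nonlinear, integrates every $f$ with $|f|\le1$ from $n$ samples with error $\omega(f)/\sqrt n$, where $\omega$ is Lipschitz in $L_2$, like the right-hand side of a variance oracle inequality. Calling the rule as a black box, we recover $f$ from $O(n\log n)$ samples with mean squared error $O(\omega(f)^2+1/n)$. Every such guarantee is therefore matched, integrand by integrand, by an unbiased control variate estimator. The sample size and the remainder are both optimal. We also show that the oracle variance of a uniformly square integrable family of control variates is asymptotically attainable if and only if its metric entropy is $o(n)$. For every orthonormal dictionary with bounded third moments, one can compete with the best $\ell$ out of $m$ control variates if and only if $\ell\log(em/\ell)=o(n)$.
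\end{abstract}

\section{Introduction}

The average of $n$ independent evaluations of a function $f$ estimates its integral with variance $\var(f)/n$. Subtracting a control variate $g$, whose integral is known, turns this into $\var(f-g)/n$. Modern versions of the method fit $g$ to the sampled values of $f$, by least squares \cite{GS,PS}, kernel regression \cite{OGC}, the LASSO \cite{SOMD} or empirical variance minimization \cite{BIPZ}. Their performance is measured against an oracle who knows the best $g$ in a given family.

Leluc, Portier and Segers \cite{LPS} gave finite-sample conditions for reaching the oracle rate. Up to logarithms, they require $n\gtrsim m^2$ for least squares with $m$ control variates, and $n\gtrsim\ell^2$ for the LASSO when $\ell$ of them are active. Sample splitting relaxes such conditions, as it only calls for an accurate regression estimate \cite{AW,ZB}. These results show that learning the integrand is sufficient.

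Whether it is necessary is a different matter. An integral is a single number, and a number is often easier to estimate than the function it comes from. Antithetic sampling, for instance, exploits all odd control variates at once without identifying any. One might hope that a clever treatment of independent samples does something similar. The converse results of which we are aware do not exclude this. They are minimax bounds for particular smoothness classes \cite{Bak,BCLY}, or asymptotic statements about regular estimators \cite{Kla}.

This paper proves a converse for arbitrary estimators and arbitrary families of control variates, under a fixed and known sampling distribution. There are three contributions.
\begin{enumerate}
\item \emph{Integration implies learning.} Any rule that satisfies an oracle inequality can be converted into a regression method that satisfies the same inequality, up to a constant factor and a remainder of order $1/n$ (Theorem~\ref{th:main}). The conversion is an explicit algorithm, so it transfers computational as well as statistical lower bounds. Its sample size and remainder cannot be improved (Theorem~\ref{th:sharp}).
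\item A \emph{lower bound for every dictionary}. Competing with the best $\ell$ out of $m$ orthonormal control variates with bounded third moments takes $n\gtrsim\ell\log(em/\ell)$ samples, whichever functions they are (Theorem~\ref{th:dict}).
\item A \emph{necessary and sufficient condition} for attaining the oracle variance with leading constant one: the metric entropy of the family must be $o(n)$ (Theorem~\ref{th:eff}).
\end{enumerate}

The main proof feeds the rule a sample in which a small fraction of the values come from a current guess instead of from $f$. The oracle inequality forces the rule to react to these points according to how wrong the guess is there. Measuring that reaction gives a descent direction. Several earlier ideas are related. Klaassen \cite{Kla} showed that a locally asymptotically linear estimator yields a consistent estimator of its influence function; here neither linearity nor asymptotics are assumed. Vadhan \cite{Vad} and Kothari and Livni \cite{KL} turn refutation algorithms into weak learners by relabelling samples. The outer loop is gradient boosting \cite{Fri}. The entropy bounds use the counting argument of Benedek and Itai \cite{BI} and the uniqueness argument of H\'ajek \cite{Haj}.

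Section~\ref{sec:setup} defines the estimators and the conversion. Section~\ref{sec:bounds} states the finite-sample results and Section~\ref{sec:eff} the asymptotic ones. Section~\ref{sec:concl} lists open questions. Auxiliary results are collected in Appendix~\ref{app:aux}, and the four theorems are proved in Appendices~\ref{app:main} to~\ref{app:eff}.

\section{Monte Carlo integration and learning}\label{sec:setup}

\paragraph{Background.}
Let $P$ be an atomless probability measure on a standard Borel space $\cX$. Write $P(f)=\int f\,dP$, and let $\norm{\cdot}$ and $\ip{\cdot,\cdot}$ be the norm and inner product of $L_2(P)$. The points $X_1,X_2,\dots$ are independent with law $P$, and $P_n$ is the empirical measure of the first $n$ of them. Let $\cB$ be the set of measurable functions $\cX\to[-1,1]$, and let $\clip$ be the projection of $\mathbb R$ onto $[-1,1]$.

A \emph{rule of size $n$} is a real-valued measurable function $T$ of $(X_i,f(X_i))_{i\le n}$ and of an independent random seed. A \emph{learner of size $N$} similarly maps $(X_i,f(X_i))_{i\le N}$ and a seed to a function $\hat g$ on $\cX$. Both may depend on $P$. Only evaluations of $f$ are counted.

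For a family $\cF\subset L_2(P)$ of centered control variates, the oracle variance is
\[
\sigma_{\cF}^2(f)=\inf_{g\in\cF}\var(f-g).
\]
When $\cF$ consists of the linear combinations of at most $\ell$ of the functions $h_1,\dots,h_m$, we write $\sigma_\ell^2(f)$.

\paragraph{From learning to integration.}
A learner of size $N$ and $n'$ further points give the \emph{two-stage control variate estimator}
\begin{equation}\label{eq:cv}
\hat\alpha(f)=P(\hat g)+\frac1{n'}\sum_{i=N+1}^{N+n'}(f-\hat g)(X_i).
\end{equation}
Conditioning on $\hat g$ shows that it is unbiased, with variance at most $\E\norm{\hat g-f}^2/n'$.

\paragraph{From integration to learning.}
Let $T$ be a rule of size $n$ and let $L\ge1$. For a finite multiset $w$ of labelled points $(x,y)$, let $\tilde T(w)$ be the result of applying $T$ to $n$ points drawn from $w$ without replacement. Put $\tilde T(w)=0$ if $w$ has fewer than $n$ points. Unions of multisets are written as sums. Set
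\[
\epsilon=10^{-5}L^{-2},\quad \mu=2n\epsilon,\quad \kappa=\frac1{200L},\quad M=\lceil e^{120L^2}\rceil,\quad S=7nM .
\]
Let $\phi\in\cB$ be a current guess for $f$. A \emph{genuine batch} consists of $\min\{\mathrm{Poisson}(2n-\mu),4n\}$ independent points $(X,f(X))$. A \emph{synthetic batch} consists of $\mathrm{Poisson}(\mu/2)$ independent points $(X,\phi(X))$, and costs no evaluation of $f$.

\begin{algo}[One round]\label{alg}
All draws below are independent.
\begin{enumerate}
\item Let $T_0$ be the value of $\tilde T$ on the union of one genuine batch and two synthetic batches.
\item Draw a genuine batch $Z$ and synthetic batches $W_1,\dots,W_M,W_1',\dots,W_S'$. For $i\le M$ define
\[
\hat\psi_i(x)=\frac{\sqrt{2\mu}}{S}\sum_{s=1}^S\Big[\1\{\tilde T(Z+W_i+W_s'+\delta_{(x,\phi(x))})>T_0\}-\1\{\tilde T(Z+W_i+W_s')>T_0\}\Big].
\]
The seeds of $\tilde T$ are drawn once for each pair $(i,s)$ and kept for all $x$.
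\item With $n$ new points, compute $\hat r^2=P_n[(\phi-f)^2]$ and put $\gamma=\kappa\hat r/16$.
\item Put $\phi_0=\phi$ and $\phi_i=\clip(\phi-\gamma\hat\psi_i)$ for $1\le i\le M$. With $n$ new points, return a $\phi_i$ that minimizes $P_n[(\phi_i-f)^2]$ over $0\le i\le M$.
\end{enumerate}
\end{algo}

Let $\hat g_R$ be the result of $R$ rounds started from $\phi=0$. It is a learner of size $10nR$.

\begin{remark}[Computation time]\label{rk:time}
Once the batches are stored, evaluating $\hat g_R$ at a point takes at most $2SR$ calls to $T$. Each round labels $O(nS)$ points on average. Training thus takes $e^{O(L^2)}R^2n^3$ calls on average, which is polynomial for fixed $L$. The measure $P$ is accessed only by sampling.
\end{remark}

\section{Non-asymptotic bounds}\label{sec:bounds}

The rule is only required to obey an error bound that is stable under $L_2$-perturbations of the integrand.

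\begin{assumption}[Oracle inequality]\label{ass}
There are $L\ge1$ and $\omega:\cB\to[0,\infty)$ such that, for all $f,f'\in\cB$,
\[
\prob\big\{|T-P(f)|\le\omega(f)/\sqrt n\big\}\ge3/4,\qquad |\omega(f)-\omega(f')|\le L\norm{f-f'} .
\]
\end{assumption}

\begin{remark}[Scope]
The basic case is $\omega=L\sigma_{\cF}$, for any family $\cF$. Least squares satisfies it when $n$ exceeds a constant times $mB$, where $B$ is the maximal leverage: use Markov's inequality in place of the sub-Gaussian bounds in the proof of \cite[Theorem~1]{LPS}. Remainders and penalties are allowed too, since
\[
\omega(f)=\inf_{g\in\cF}\big\{L\sqrt{\var(f-g)}+\mathrm{pen}(g)\big\}
\]
is $L$-Lipschitz for any $\mathrm{pen}\ge0$, such as an $\ell_1$-norm or a kernel norm. Some stability is indispensable, because the rule $T=0$ is exact on all centered functions.
\end{remark}

\begin{theorem}[Integration implies learning]\label{th:main}
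There is an absolute constant $C$ such that, under Assumption~\ref{ass}, for all $f\in\cB$ and all integers $R\ge0$,
\begin{equation}\label{eq:main}
\E\norm{\hat g_R-f}^2\le C\Big(\omega(f)^2+\frac{L^4}{n}\Big)+\norm f^2\exp\Big(-\frac{R}{CL^2}\Big).
\end{equation}
\end{theorem}

The learner knows neither $\omega$ nor the family $\cF$ behind it. Taking $R=\lceil CL^2\log n\rceil$ and inserting $\hat g_R$ in \eqref{eq:cv} gives a complete class property.

\begin{corollary}[Control variates suffice]\label{cor:cc}
Under Assumption~\ref{ass}, there is a learner of size $O(L^2n\log n)$ such that, for all $f\in\cB$ and $n'\ge1$, the estimator \eqref{eq:cv} is unbiased and
\[
\var\hat\alpha(f)\le\frac{C+1}{n'}\Big(\omega(f)^2+\frac{L^4}n\Big).
\]
\end{corollary}

In particular, the bias discussed in the conclusion of \cite{LPS} can be removed from any rule of this kind, whether or not it was built from a regression. The next result shows that the price paid in \eqref{eq:main} is the right one.

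\begin{theorem}[Sharpness]\label{th:sharp}
Let $L\ge48$ and $n\ge2$. For each of the two bounds below, there is a rule satisfying Assumption~\ref{ass} such that every learner, of any size $N$, obeys that bound:
\begin{align*}
\text{(i)}&\quad \sup_{f:\,\omega(f)=0}\E\norm{\hat g-f}^2\ge\exp\Big(-\frac{200N}{L^2n}\Big),\\
\text{(ii)}&\quad \sup_{f:\,\omega(f)=0}\E\norm{\hat g-f}^2\ge\min\Big\{1,\frac{(L/96)^4}{n}\Big\}.
\end{align*}
\end{theorem}

Since $N=10nR$, these match the last two terms of \eqref{eq:main}, including the powers of $L$. We now apply Theorem~\ref{th:main} to control variate selection.

\begin{assumption}[Dictionary]\label{ass:dict}
The functions $h_1,\dots,h_m$ are centered and orthonormal in $L_2(P)$, and $P(|h_j|^3)\le A$ for all $j$.
\end{assumption}

\begin{theorem}[Sample size for selection]\label{th:dict}
There are $c,n_0>0$, depending only on $L$ and $A$, with the following property. Let Assumption~\ref{ass:dict} hold and let $1\le\ell\le m$. If a rule of size $n\ge n_0$ satisfies Assumption~\ref{ass} with $\omega=L\sigma_\ell$, then
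\[
n\ge c\,\ell\log(em/\ell).
\]
\end{theorem}

The case $\ell=m$ says that no method can exploit a linear space of many more than $n$ such control variates.

\begin{example}[Fourier basis and Legendre polynomials]\label{ex:fl}
The Fourier basis on $[0,1]$ is bounded by $\sqrt2$. The normalized Legendre polynomials on $[-1,1]$ are bounded by $2(1-x^2)^{-1/4}$, by Bernstein's classical inequality, and the cube of this function is integrable. Both families, with the constant omitted, satisfy Assumption~\ref{ass:dict} with $A$ independent of $m$.
\end{example}

\begin{example}[Tensor products]\label{ex:walsh}
Let $h_1,\dots,h_m$, $m=2^d-1$, be the non-constant Walsh functions of the first $d$ binary digits of $x\in[0,1]$. Fix $L$. Suppose that a rule of sufficiently large size $n$ runs in time polynomial in $d$ and satisfies Assumption~\ref{ass} with $\omega=L\sigma_1$. Run Algorithm~\ref{alg} on values of an unknown $h_j$ whose signs are flipped independently with probability $\nu$. By Theorem~\ref{th:main} and Lemma~\ref{lem:noisy} below,
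\[
\E\norm{\hat g_R-h_j}^2=O\big(L^2\nu+L^4/n+e^{-R/(CL^2)}\big).
\]
For suitable constants $\nu>0$ and $R$, the sign of $\hat g_R$ then agrees with $h_j$ on $90\%$ of the inputs, with probability at least $0.9$. Self-correction \cite{BLR} recovers $j$. By Remark~\ref{rk:time}, this would learn parities with a constant noise rate in polynomial time. That problem is widely believed to be hard; the best known running time is $2^{O(d/\log d)}$ \cite{BKW}. In \cite{LPS}, using all tensor products in high dimension is found to be infeasible. Under this belief, the obstacle applies to every rule based on independent samples.
\end{example}

\begin{remark}[Independence is essential]
On $[0,1]$, the average of $n/2$ antithetic pairs satisfies the inequality of Assumption~\ref{ass} with $\omega=3\sigma_{\cF}$, where $\cF$ contains all functions that are odd about $1/2$. This family cannot be learned from any finite sample. Dependent designs can thus reduce the variance without learning.
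\end{remark}

\section{Asymptotic efficiency}\label{sec:eff}

We now ask for the oracle variance with leading constant one. The space $(\cX,P)$ and the family $\cF_n$ of centered control variates may depend on $n$, and we assume $0\in\cF_n$. A sequence of functions, or of sets of functions, is \emph{tame} if the squares of all its members are uniformly integrable. Let $H(\varepsilon,\cG)$ be the logarithm of the smallest number of $L_2(P)$-balls of radius $\varepsilon$ that cover $\cG$.

\begin{definition}
A sequence of rules $T_n$ of size $n$ is \emph{efficient} if, for every tame sequence $(f_n)$,
\[
\limsup_{n\to\infty}\big\{n\E[(T_n-P(f_n))^2]-\sigma_{\cF_n}^2(f_n)\big\}\le0 .
\]
\end{definition}

\begin{theorem}[Entropy criterion]\label{th:eff}
\leavevmode
\begin{enumerate}
\item[(a)] If $H(\varepsilon,\{g\in\cF_n:\norm g\le1/\varepsilon\})=o(n)$ for all $\varepsilon>0$, then some sequence of two-stage estimators \eqref{eq:cv} is efficient.
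\item[(b)] If an efficient sequence of rules exists, then $H(\varepsilon,\cG_n)=o(n)$ for all $\varepsilon>0$ and all tame sequences of non-empty sets $\cG_n\subset\cF_n$.
\end{enumerate}
Hence, for tame $(\cF_n)$, efficient rules exist if and only if $H(\varepsilon,\cF_n)=o(n)$ for all $\varepsilon>0$.
\end{theorem}

Part (a) is a standard empirical minimization argument, in the spirit of \cite{BIPZ}. The new statement is (b). The family of $\ell$-sparse combinations is not tame, but Lemma~\ref{lem:pack} exhibits a tame subfamily of comparable entropy. Its elements of norm at most $1/\varepsilon$ have entropy at most $\log\binom m\ell+\ell\log(1+2/\varepsilon^2)$. This yields the exact threshold.

\begin{corollary}[Threshold for selection]\label{cor:thr}
Let Assumption~\ref{ass:dict} hold with $m=m_n$ and fixed $A$, and let $1\le\ell_n\le m_n$. Efficient rules for the $\ell_n$-sparse combinations exist if and only if $\ell_n\log(em_n/\ell_n)=o(n)$. For the full linear span, they exist if and only if $m_n=o(n)$.
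\end{corollary}

\begin{remark}[Rates]
Efficiency allows an additive error $o(1)$. The necessary conditions therefore also apply to the stronger requirement that the ratio to the oracle variance tend to one. Part (a) does not give that ratio when $\sigma_{\cF_n}(f_n)\to0$.
\end{remark}

\section{Conclusion and perspective}\label{sec:concl}

With independent samples and bounded integrands, a variance oracle inequality is attainable essentially when the corresponding regression problem is solvable. The two-stage control variate estimator then attains it. Statistical and computational limits on regression under a known design are thus limits on Monte Carlo integration.

Algorithm~\ref{alg} is a reduction, and its constants are far too large for practical use. It is open whether its running time can be made polynomial in $L$. Because of the remainder $L^4/n$, Theorem~\ref{th:main} does not distinguish integration errors below the order $1/n$. By Theorem~\ref{th:sharp}, going further requires assumptions on the family of control variates. Finally, it would be useful to know whether the converse holds for Markov chain samples.

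\appendix

\section{Auxiliary results}\label{app:aux}

The first lemma shows that a noisy integrand is a limit of deterministic ones.

\begin{lemma}[Noisy integrands]\label{lem:noisy}
Let $Q$ be the law of a pair $(X,Y)\in\cX\times\mathbb R$ with $X\sim P$. There are random functions $f_1,f_2,\dots$, independent of $(X_i)$ and belonging to $\cB$ if $|Y|\le1$, such that:
\begin{enumerate}
\item[(i)] the law of $(X_i,f_k(X_i))_{i\le n}$ is within total variation distance $n^2/k$ of $Q^{\otimes n}$;
\item[(ii)] for every $Q$-integrable $F$, $\int F(x,f_k(x))\,P(dx)\to Q(F)$ in mean as $k\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $Y=\Psi(X,V)$ with $V$ uniform on $[0,1]$ and independent of $X$. Split $\cX$ into $k$ cells of mass $1/k$. On cell $j$ put $f_k=\Psi(\cdot,V_j)$, with independent uniform $V_j$. Statement (i) holds because two sample points share a cell with probability at most $n^2/k$. For bounded $F$, the integral in (ii) has mean $Q(F)$ and variance at most $\sup F^2/k$. The general case follows by truncation.
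\end{proof}

\begin{lemma}[Poisson calculus]\label{lem:poi}
Let $W_\nu$ denote a Poisson process with finite intensity measure $\nu$. Let $F$ be a measurable function of point configurations with values in $[0,1]$, put $D_xF(w)=F(w+\delta_x)-F(w)$, and let $|b|\le1$. Then:
\begin{enumerate}
\item[(i)] $\int[\E D_xF(W_\nu)]^2\,\nu(dx)\le1/4$;
\item[(ii)] $\frac{d}{dt}\E F(W_{(1+tb)\nu})=\int\E[D_xF(W_{(1+tb)\nu})]\,b(x)\,\nu(dx)$ for $t\in[0,1]$;
\item[(iii)] the likelihood ratio $\Lambda$ of $W_{(1+b)\nu}$ with respect to $W_\nu$ satisfies $\E\Lambda^2=\exp\int b^2d\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
These facts are standard \cite{LP}. They follow from the series
\[
\E F(W_\nu)=e^{-\nu(\cX)}\sum_{k\ge0}\frac1{k!}\int F(\delta_{x_1}+\dots+\delta_{x_k})\,d\nu^{\otimes k}.
\]
Termwise differentiation gives (ii). The series shows that $\Lambda(w)=e^{-\nu(b)}\prod_{x\in w}(1+b(x))$, whence (iii). It also shows that the covariance of $F(W_\nu)$ and $\sum_{x\in W_\nu}b(x)$ is $\int\E[D_xF(W_\nu)]\,b\,d\nu$. Their variances are at most $1/4$ and equal to $\int b^2d\nu$, respectively. The Cauchy--Schwarz inequality with $b(x)=\E D_xF(W_\nu)$ gives (i).
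\end{proof}

\begin{lemma}[Best of $M$ draws]\label{lem:best}
Let $W_1,\dots,W_M$ be independent with a common law, and let the law of $W^*$ have density $\Lambda$ with respect to it. If $|F|\le r$, then
\[
\E\max_{i\le M}F(W_i)\ge\E F(W^*)-2r\sqrt{\E[\Lambda(W_1)^2]/M}.
\]
\end{lemma}

\begin{proof}
Fix $z$ and put $p=\prob\{F(W_1)>z\}$ and $p^*=\prob\{F(W^*)>z\}$. By Cauchy--Schwarz, $p^*\le\sqrt{p\E\Lambda^2}$. Hence
\[
p^*-\prob\{\max_iF(W_i)>z\}\le p^*(1-p)^M\le\sqrt{p\E\Lambda^2}\,e^{-Mp}\le\sqrt{\E\Lambda^2/M}.
\]
Integrate over $z\in[-r,r]$.
\end{proof}

\begin{lemma}[Selection]\label{lem:sel}
Let $f,\phi_0,\dots,\phi_M\in\cB$ and let $I$ minimize $i\mapsto P_n[(\phi_i-f)^2]$. With $\Delta=\max_i\norm{\phi_i-\phi_0}$,
\[
\E\norm{\phi_I-f}^2\le\min_i\norm{\phi_i-f}^2+\Delta^2+\frac{16\log(M+1)}n .
\]
\end{lemma}

\begin{proof}
Let $d_i=(\phi_i-f)^2-(\phi_0-f)^2$. Then $|d_i|\le4$ and $P(d_i^2)\le16\Delta^2$. As $e^{-z}\le1-z+z^2$ for $|z|\le1$, we have $\E\exp\{n(P-P_n)(d_i)/16\}\le\exp(n\Delta^2/16)$. Summing over $i$ and applying Jensen's inequality gives
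\[
\E\max_i(P-P_n)(d_i)\le\Delta^2+16\log(M+1)/n.
\]
Finally, $\E P_n(d_I)\le\min_iP(d_i)$.
\end{proof}

\begin{lemma}[Packing]\label{lem:pack}
Under Assumption~\ref{ass:dict}, there are $J\ge\frac12\exp\{\frac14\ell\log(em/\ell)\}$ functions $g_1,\dots,g_J$, each a linear combination of $\ell$ of the control variates, such that $P(|g_j|^3)\le6A$ and $\norm{g_j-g_k}^2>1/5$ for $j\ne k$.
\end{lemma}

\begin{proof}
Let $g=\ell^{-1/2}\sum_{j\in\mathcal S}\pm h_j$, with $\mathcal S$ a uniformly random set of size $\ell$ and independent random signs. Then $\norm g=1$. By the Khintchine and Jensen inequalities, $\E P(|g|^3)\le3A$. So $P(|g|^3)\le6A$ with probability at least $1/2$; call such outcomes good.

Fix an outcome $g'$. If $\ip{g,g'}\ge0.9$, then $g$ and $g'$ share at least $k=\lceil0.9\ell\rceil$ signed terms. This has probability at most
\[
\binom\ell k\Big(\frac\ell{2m}\Big)^k\le e^{0.33\ell}\Big(\frac\ell{2m}\Big)^{0.9\ell}\le\exp\{-\tfrac14\ell\log(em/\ell)\}.
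\]
A maximal set of good outcomes with pairwise inner products below $0.9$ therefore has the required size.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{app:main}

We analyze one round, conditionally on its input $\phi$. Put
\[
u=\phi-f,\qquad r=\norm u,\qquad v=\omega(f)^2+L^4/n .
\]
In Steps 1 to 3 we assume that
\begin{equation}\label{eq:far}
r^2\ge4\cdot10^7\,v .
\end{equation}
We show that the rule detects a tilt of the synthetic points in the direction $u$ (Step~1), even if the genuine points are not tilted (Step~2). It follows that some $\hat\psi_i$ is correlated with $u$ (Step~3). This gives a contraction, which is then iterated (Step~4).

\step1 Define the tilt
\[
a=\frac{5L}{r\sqrt{\epsilon n}}\,u .
\]
It is unknown to the learner and enters only the analysis. Since $|u|\le2$, condition \eqref{eq:far} gives
\begin{equation}\label{eq:par}
|a|\le\tfrac12,\qquad \omega(f)\le Lr\sqrt\epsilon,\qquad n\ge10^7 .
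\end{equation}
Moreover, $\mu\norm a^2=50L^2$.

For $t\in\{0,1\}$, let $Q_t$ be the law of $(X,Y)$, where $X\sim P$ and $Y$ equals $\phi(X)$ with probability $\epsilon(1+ta(X))$ and $f(X)$ otherwise. The means $\alpha_t$ of $Y$ satisfy
\[
\alpha_1-\alpha_0=\epsilon P(au)=5Lr\sqrt{\epsilon/n}.
\]
Apply Lemma~\ref{lem:noisy} to $Q_t$. In probability, $P(f_k)\to\alpha_t$, and $\norm{f_k-f}^2$ converges to a limit that is at most $\frac32\epsilon r^2$. By \eqref{eq:par} and the Lipschitz property, $\omega(f_k)\le(1+\sqrt2)Lr\sqrt\epsilon$ with probability tending to one. Apply Assumption~\ref{ass} conditionally on $f_k$ and let $k\to\infty$. As $1+\sqrt2<5/2$, the midpoint $\bar\alpha=(\alpha_0+\alpha_1)/2$ satisfies
\begin{equation}\label{eq:sep}
\prob_{Q_0^{\otimes n}}\{T<\bar\alpha\}\ge\tfrac34,\qquad \prob_{Q_1^{\otimes n}}\{T>\bar\alpha\}\ge\tfrac34 .
\end{equation}

\step2 For $t\in[0,1]$, let $W^t$ be a Poisson process with intensity $\frac\mu2(1+2ta)P$, labelled by $\phi$. Let $W'$ be a synthetic batch. Take both independent of each other and of $(Z,T_0)$, and put
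\[
\Phi(t)=\prob\{\tilde T(Z+W^t+W')>T_0\}.
\]
At $t=0$ the two sides are independent and identically distributed, so $\Phi(0)\le1/2$.

For $t\in\{0,1\}$, let $Z^t$ be an independent Poisson process with intensity $2n(1-\epsilon-\epsilon ta)P$, labelled by $f$. Then $Z^t+W^t+W'$ is a Poisson process with intensity $2nQ_t$. By Chebyshev's inequality it has at least $n$ points, except with probability $2/n$. On that event, $\tilde T$ applies $T$ to a sample with law $Q_t^{\otimes n}$.

The total variation distance between $Z$ and $Z^0$ is at most $1/(2n)$. By Lemma~\ref{lem:poi}(iii), the one between $Z^0$ and $Z^1$ is at most
\[
\frac12\Big[\exp\Big(\frac{2n\epsilon^2\norm a^2}{1-\epsilon}\Big)-1\Big]^{1/2}
=\frac12\Big[\exp\Big(\frac{50L^2\epsilon}{1-\epsilon}\Big)-1\Big]^{1/2}\le0.012 .
\]
By \eqref{eq:sep} and independence,
\[
\Phi(1)\ge\prob\{\tilde T(Z+W^1+W')>\bar\alpha\}\prob\{T_0<\bar\alpha\}\ge0.737\cdot0.749\ge0.55 .
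\]
Hence $\Phi(1)-\Phi(0)\ge1/20$.

\step3 Identify synthetic points with their locations. For a configuration $w$, put
\[
F(w)=\prob\{\tilde T(Z+w+W')>T_0\mid Z,T_0\},\qquad \psi_w(x)=\sqrt{2\mu}\,D_xF(w).
\]
Lemma~\ref{lem:poi}(i), applied to the process $W'$ with $(Z,T_0,w)$ fixed, gives $\norm{\psi_w}\le1$. Lemma~\ref{lem:poi}(ii), with $\nu=\frac\mu2P$ and $b=2a$, gives
\[
\Phi'(t)=\sqrt{\mu/2}\,\E\ip{a,\psi_{W^t}}=\frac{5L}r\E\ip{u,\psi_{W^t}} .
\]
By Step~2 and the mean value theorem, $\E\ip{u,\psi_{W^t}}\ge r/(100L)=2\kappa r$ for some $t\in[0,1]$.

By Lemma~\ref{lem:poi}(iii), the likelihood ratio of $W^t$ with respect to a synthetic batch has second moment at most $\exp(2\mu\norm a^2)=e^{100L^2}$. Apply Lemma~\ref{lem:best} conditionally on $(Z,T_0)$ to the function $w\mapsto\ip{u,\psi_w}$, which is bounded by $r$. We obtain
\[
\E\max_{i\le M}\ip{u,\psi_{W_i}}\ge2\kappa r-2re^{-10L^2}\ge\kappa r .
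\]
Given $(Z,T_0,W_i)$, the value $\hat\psi_i(x)$ is an average of $S$ independent terms with mean $\psi_{W_i}(x)$, each bounded by $\sqrt{2\mu}$. Therefore
\[
\E\max_i\norm{\hat\psi_i-\psi_{W_i}}^2\le2\mu M/S\le\kappa^2/4,
\]
and so
\begin{equation}\label{eq:weak}
\E\max_i\ip{u,\hat\psi_i}\ge\kappa r/2,\qquad \E\max_i\norm{\hat\psi_i}^2\le2 .
\end{equation}
The second inequality does not rely on \eqref{eq:far}.

\step4 Let $\phi^+$ be the output of the round. Clipping is a contraction that fixes $f$ and $\phi$. For $i\ge1$ we thus have
\[
\norm{\phi_i-f}^2\le r^2-2\gamma\ip{u,\hat\psi_i}+\gamma^2\norm{\hat\psi_i}^2,\qquad \norm{\phi_i-\phi_0}\le\gamma\norm{\hat\psi_i}.
\]
The step size $\gamma$ is independent of the $\hat\psi_i$, and $\E\gamma^2=\kappa^2r^2/256$. Also,
\[
16\log(M+1)/n\le2000L^2/n\le8\cdot10^7\kappa^2v .
\]

Suppose that \eqref{eq:far} holds. Then $\E\hat r^4\le r^4+4r^2/n\le2r^4$, and H\"older's inequality gives $\E\hat r\ge r/\sqrt2$. By Lemma~\ref{lem:sel} and \eqref{eq:weak},
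\[
\E\norm{\phi^+-f}^2\le r^2-\frac{\kappa^2r^2}{16\sqrt2}+\frac{\kappa^2r^2}{64}+8\cdot10^7\kappa^2v .
\]
If \eqref{eq:far} fails, Lemma~\ref{lem:sel} with the candidate $\phi_0$ gives the bound $r^2+\kappa^2r^2/128+8\cdot10^7\kappa^2v$. In both cases,
\[
\E\norm{\phi^+-f}^2\le(1-\kappa^2/40)\,r^2+10^8\kappa^2v .
\]
Iterating from $\phi=0$ yields $\E\norm{\hat g_R-f}^2\le e^{-\kappa^2R/40}\norm f^2+4\cdot10^9v$. This proves \eqref{eq:main} with $C=4\cdot10^9$. \qed

\section{Proof of Theorem \ref{th:sharp}}\label{app:sharp}

\emph{Part (i).} --- Let $m=\lfloor(n-1)(L^2/16-1)\rfloor$, so that $m\ge L^2n/100$. Split $\cX$ into cells $A_1,A_1',\dots,A_m,A_m'$ of equal mass. Let $\cF$ be the span of the functions $h_j=\1_{A_j}-\1_{A_j'}$. Write $x\sim x'$ if, for some $j$, one of the two points is in $A_j$ and the other in $A_j'$. Let $T$ be the U-statistic with kernel
\[
k(x,x')=m\,\1\{x\sim x'\}\,\big(f(x)+f(x')\big).
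\]
It is unbiased, linear in $f$, and zero on $\cF$. The kernel has second moment at most $2m\norm f^2$. Its conditional expectation given one argument has second moment at most $\norm f^2$. Apply Hoeffding's variance formula to $f$ minus its projection on $\cF$:
\[
\var T\le\Big(4+\frac{4m}{n-1}\Big)\frac{\dist(f,\cF)^2}n\le\frac{L^2\dist(f,\cF)^2}{4n}.
\]
By Chebyshev's inequality, Assumption~\ref{ass} holds with $\omega=L\dist(\cdot,\cF)$.

Now let $f=\sum_j\pm h_j$ with independent random signs, so that $\omega(f)=0$. On a pair of cells with no sample point, the sign is independent of the data. Every learner therefore has average risk at least $(1-1/m)^N\ge e^{-2N/m}$.

\smallskip\noindent
\emph{Part (ii).} --- Let $p=\min\{1,(L/96)^4/n\}$. Let $\cF$ be the set of centered functions $g$ with values in $\{-1,0,1\}$ and $P(g^2)\le p$; it is closed in $L_2(P)$. Write $[f]$ for $f$ rounded to the nearest integer. Put $\lambda=4\sqrt{p/n}$ and $\eta(z)=\operatorname{sign}(z)(|z|-\lambda)_+$, and define
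\[
T=P_n(f-[f])+\eta\big(P_n([f])\big).
\]
Given $f\in\cB$, choose $g\in\cF$ with $d=\norm{f-g}\le2\dist(f,\cF)$. Put $u=f-[f]$ and $w=[f]-g$. Then $|u|\le|f-g|$ and $|w|\le2|f-g|$. Since $w$ is integer-valued, $P(|w|)\le P(w^2)\le4d^2$. By the Markov and Chebyshev inequalities, each of the bounds
\[
|P_n(g)|\le\lambda,\quad |(P_n-P)(u)|\le\frac{4d}{\sqrt n},\quad |(P_n-P)(w)|\le\frac{8d}{\sqrt n},\quad P_n(|w|)\le64d^2
\]
fails with probability at most $1/16$. When all four hold, $|\eta(P_n([f]))|\le|P_n(w)|$, and hence
\[
|\eta(P_n([f]))-P(w)|\le\min\Big\{68d^2,\;2\lambda+\frac{8d}{\sqrt n}\Big\}\le d\sqrt{136\lambda}+\frac{8d}{\sqrt n}.
\]
As $P(f)=P(u)+P(w)$, we get
\[
\sqrt n\,|T-P(f)|\le d\,\{12+24(np)^{1/4}\}\le Ld/2 .
\]
So Assumption~\ref{ass} holds with $\omega=L\dist(\cdot,\cF)$.

Finally, split a set of mass $p$ into $k$ pairs of equal cells and give them random signs as in Part (i). The resulting function is in $\cF$, and every learner has average risk at least $p(1-p/k)^N$. Let $k\to\infty$. \qed

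\section{Proof of Theorem \ref{th:dict}}\label{app:dict}

Take $g_1,\dots,g_J$ from Lemma~\ref{lem:pack} and let $t\in(0,1)$. Round $\clip(tg_j)$ to a grid of $q=\lceil t^{-3/2}\rceil+1$ equally spaced points of $[-1,1]$, and call the result $f_j$. Since $\norm{tg_j-\clip(tg_j)}^2\le P(|tg_j|^3)$, we have
\[
\sigma_\ell(f_j)\le\norm{f_j-tg_j}\le(\sqrt{6A}+1)\,t^{3/2}.
\]
Run the learner on $f_j$. By Theorem~\ref{th:main} and because $A\ge1$, there is an absolute constant $C'$ with
\[
\E\norm{\hat g_R-tg_j}^2\le C'\big(L^2At^3+L^4/n+e^{-R/(CL^2)}\big).
\]
Choose first $t$, then $n_0$ and $R$, depending only on $L$ and $A$, so that this is at most $t^2/40$ for $n\ge n_0$. Then $\norm{\hat g_R-tg_j}^2\le t^2/20$ with probability at least $1/2$. The balls of squared radius $t^2/20$ around the $tg_j$ are disjoint.

Use the same sample points and seeds for all $j$. Given these, $\hat g_R$ is determined by $10nR$ grid values. It can thus fall in the correct ball for at most $q^{10nR}$ indices $j$. Taking expectations gives $J/2\le q^{10nR}$, so that
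\[
\tfrac14\ell\log(em/\ell)\le\log4+10nR\log q .
\]
The claim follows. \qed

\section{Proof of Theorem \ref{th:eff}}\label{app:eff}

\emph{Part (a).} --- Choose integers $j=j_n\to\infty$ so slowly that $H_n=H(1/j,\{g\in\cF_n:\norm g\le j\})$ satisfies $j^6(H_n+j)\le n$ for large $n$. Let $\clip_j$ be the projection onto $[-j,j]$. As candidates, take the functions $\clip_j(g+c)$, with $g$ a center of a minimal cover and $c\in j^{-1}\mathbb Z\cap[-j,j]$. Let $\hat g$ be the candidate closest to $\clip_jf_n$ in $L_2(P_N)$, where $N=\lceil n/j\rceil$.

The squared losses are bounded by $4j^2$. By Hoeffding's inequality, $\E\norm{\hat g-\clip_jf_n}^2$ exceeds the minimum over the candidates by at most
\[
O\big(j^2\sqrt{(H_n+j)/N}\big)=O(j^{-1/2}).
\]
Let $(f_n)$ be tame. Then $\norm{f_n}$ is bounded and $\norm{f_n-\clip_jf_n}\to0$. As $0\in\cF_n$, only functions $g$ with $\norm g\le2\norm{f_n}$ matter in $\sigma_{\cF_n}(f_n)$. Since clipping is a contraction, $\E\norm{\hat g-f_n}^2\le\sigma^2_{\cF_n}(f_n)+o(1)$. Use \eqref{eq:cv} with $n'=n-N$.

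\smallskip\noindent
\emph{Part (b).} --- We extend efficiency to noisy integrands (Step~1) and deduce that $T_n$ is asymptotically linear (Step~2). This holds even if most function values are erased, which is impossible when the entropy is of order $n$ (Step~3).

\step1 Let $Q_n$ be laws of pairs $(X,Y)$ with $X\sim P$, under which $Y^2$ is uniformly integrable. Let $g_n\in\cF_n$. We claim that
\begin{equation}\label{eq:noisyeff}
\limsup_{n\to\infty}\Big\{\E_{Q_n^{\otimes n}}\min\big[n(T_n-Q_n(Y))^2,n\big]-\var_{Q_n}\big(Y-g_n(X)\big)\Big\}\le0 .
\end{equation}
Fix $n$ and let $k\to\infty$ in Lemma~\ref{lem:noisy}. The truncated loss is bounded and Lipschitz in the target. So the average truncated risk at $f_k$ converges to the first term in \eqref{eq:noisyeff}. With probability tending to one, $f=f_k$ satisfies
\begin{align*}
\var(f-g_n)&\le\var_{Q_n}(Y-g_n(X))+1/n,\\
P(f^2\1\{|f|\ge j\})&\le Q_n(Y^2\1\{|Y|\ge j\})+1/n,\qquad j=0,\dots,n .
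\end{align*}
Hence some realization satisfies these inequalities and has risk at least the first term in \eqref{eq:noisyeff} minus $1/n$. These realizations form a tame sequence, and efficiency gives the claim.

\step2 Fix $\eta\in(0,1/2]$. For $g\in\cG_n$, let $Q_g$ be the law of $(X,Y)$ with
\[
Y=\eta^{-1}B\,\lfloor g(X)+V\rfloor ,
\]
where $X\sim P$, $B\sim\mathrm{Bernoulli}(\eta)$ and $V\sim\mathrm{Uniform}[0,1]$ are independent. Then $\E[Y\mid X]=g(X)$, and $Y^2$ is uniformly integrable. We show that, under $Q_g^{\otimes n}$ and uniformly in $g\in\cG_n$,
\begin{equation}\label{eq:lin}
\sqrt n\,T_n-\frac1{\sqrt n}\sum_{i=1}^n\big(Y_i-g(X_i)\big)\to0\quad\text{in probability.}
\end{equation}
It suffices to treat any sequence $g_n\in\cG_n$, along subsequences on which $\sigma_n^2=\E(Y-g_n(X))^2$ converges to some $\sigma^2$. If $\sigma=0$, both terms in \eqref{eq:lin} tend to zero, the first one by \eqref{eq:noisyeff}.

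Suppose that $\sigma>0$. Put $\zeta=(Y-g_n(X))/\sigma_n$ and
\[
s=\zeta\1\{|\zeta|\le n^{1/4}\}-\E\big[\zeta\1\{|\zeta|\le n^{1/4}\}\mid X\big].
\]
Uniform integrability gives $\E(s-\zeta)^2\to0$. For fixed $t\in\mathbb R$ and large $n$, define $dQ_{n,t}=(1+ts/\sqrt n)\,dQ_{g_n}$. This density tends to one uniformly. Under $Q_{n,t}$ we still have $X\sim P$, and
\[
\sqrt n\,Q_{n,t}(Y)\to t\sigma,\qquad \var_{Q_{n,t}}(Y-g_n(X))\to\sigma^2 .
\]
By a Taylor expansion, the log-likelihood ratio of the $n$ observations is $t\Delta_n-t^2/2+o_{\prob}(1)$. Here $\Delta_n=n^{-1/2}\sum_i\zeta_i$ is asymptotically standard normal, by Lindeberg's theorem.

By \eqref{eq:noisyeff}, $\tau_n=\sqrt n\,T_n/\sigma$ is tight. Along a further subsequence, $(\tau_n,\Delta_n)$ converges in law to a pair $(\tau,\Delta)$. By Le Cam's third lemma \cite[Theorem~6.6]{vdV}, the limit under $Q_{n,t}$ is the same law reweighted by $e^{t\Delta-t^2/2}$. Thus $\tau$ is a randomized estimator of $t$ based on $\Delta\sim N(t,1)$. By \eqref{eq:noisyeff}, its quadratic risk is at most one for every $t$. The estimator $(\tau+\Delta)/2$ then has risk at most $1-\frac14\E_t(\tau-\Delta)^2$. But $\Delta$ is admissible for a one-dimensional normal mean under quadratic loss \cite[Section~5.2]{LC}. So $\tau=\Delta$ almost surely, which proves \eqref{eq:lin}.

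\step3 Suppose that the conclusion of (b) fails. Then, for some $\varepsilon,c>0$ and infinitely many $n$, the set $\cG_n$ contains a finite $\varepsilon$-separated subset of size at least $e^{cn}$. Draw $G$ uniformly from that subset, and then a sample from $Q_G^{\otimes n}$. Let $D$ consist of the indicators $B_i$ and of the pairs $(X_i,Y_i)$ with $B_i=1$.

The integer variable $\lfloor G(X)+V\rfloor$ has bounded second moment. Its Shannon entropy is therefore at most a constant $H_0$ that depends on neither $n$ nor $\eta$. As the pairs $(B_i,X_i)$ are independent of $G$, the mutual information between $G$ and $D$ is at most $n\eta H_0$. Choose $\eta$ with $\eta H_0\le c/4$.

Draw $G'$ from the conditional law of $G$ given $D$, independently of everything else. By Fano's inequality, $\prob\{G'=G\}\le1/2$ for large $n$. Given $(D,G,G')$, the points $X_i$ with $B_i=0$ are independent with law $P$, and their labels are zero. Consequently, $G'$ and the full sample have the same joint law as $G$ and the full sample. Applying \eqref{eq:lin} to both and subtracting gives
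\begin{equation}\label{eq:coll}
\frac1{\sqrt n}\sum_{i=1}^n(G-G')(X_i)\to0\quad\text{in probability.}
\end{equation}

With probability at least $1/2-o(1)$, we have $G\ne G'$ and at least $n/4$ indices with $B_i=0$. Condition on $(D,G,G')$ in this event. The sum in \eqref{eq:coll} is then a constant plus at least $n/4$ independent, identically distributed, centered terms. These have variance at least $\varepsilon^2$ and uniformly integrable squares. By Lindeberg's theorem, the normalized sum lies in $[-\varepsilon/4,\varepsilon/4]$ with conditional probability at most $1/\sqrt{2\pi}+o(1)$, uniformly in the conditioning. This contradicts \eqref{eq:coll}. \qed

\end{document}
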